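\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\F}{{\cal F}}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip
\begin{center}{\sc \thesection. #1}\end{center}}
\newcommand{\stat}[1]{\par\medskip{\sc #1.} }
\newcommand{\pf}{\par\smallskip{\it Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\bf A FOURTH-ORDER GOLDEN--THOMPSON INEQUALITY\\
AND EXACT NONCOMMUTATIVE ROSENTHAL BOUNDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the exponential in the Golden--Thompson inequality can be
replaced by any function with convex second derivative, and by no other
continuous function. The proof rests on an exact trace identity for
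simultaneous truncations of two self-adjoint operators. It follows that,
on these functions, a sum of independent self-adjoint variables in a
tracial probability space is dominated by the sum of classically
independent variables with the same distributions. Independence here means
only factorization of the trace, so the result covers all mixtures of
classical and free independence and random local Hamiltonians of any
geometry. We deduce that the exact Rosenthal bounds for such sums coincide
with the classical ones for every real $p\geq 3$. For $2<p<3$ they are
strictly larger.
\end{abstract}

\heading{Introduction}

Rosenthal's inequality [17] controls the $p$-th moment, $p>2$, of a sum of
independent centered random variables $\xi_1,\ldots,\xi_n$ by the two
quantities $A=\sum_j\E|\xi_j|^p$ and $B=\sum_j\E\xi_j^2$:
\begin{equation}
\E|\xi_1+\ldots+\xi_n|^p\leq C_p\max(A,B^{p/2}).
\end{equation}
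Its sharp forms have a long history. Johnson, Schechtman and Zinn [9] found
the order of growth of the constant. Exact constants were obtained for
symmetric variables in [4,7] and for nonnegative variables in [8]. For
general centered variables, Pinelis [14] computed the exact bound in terms
of $A$ and $B$ when $2<p\leq3$ or $p\geq 5$.

In noncommutative probability the summands are operators $x_1,\ldots,x_n$
and the expectation is a trace $\tau$. The basic notion of independence
asks only that the trace factorize between each $x_j$ and the algebra
generated by its predecessors. Commuting independent variables have this
property, and so do free variables, Clifford generators and randomly
rotated matrices. The distribution of the sum is therefore not determined
by those of the summands. Junge and Xu [10] proved Rosenthal's inequality
in this setting, and more generally for independence over a subalgebra.
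Junge and Zeng [11] improved the constants in its norm version to order
$\sqrt p$ for the variance term and order $p$ for the other term. These
results leave open the exact constants, and in particular the question
whether noncommutativity can make a sum larger than it can be classically.

In this paper we answer this question for independence over the scalars.
Let $x_1,\ldots,x_n$ be independent bounded self-adjoint variables, and let
$\xi_1,\ldots,\xi_n$ be classically independent variables with the same
distributions. We prove that
\begin{equation}
\tau\big(f(x_1+\ldots+x_n)\big)\leq \E f(\xi_1+\ldots+\xi_n)
\end{equation}
whenever $f''$ is convex. Consequently, for every real $p\geq3$ the exact
noncommutative Rosenthal bounds are the classical ones. For instance, when
$p\geq5$ the best constant in the noncommutative version of (1.1) is
$\E|\Pi_1-1|^p$, where $\Pi_\lambda$ denotes a Poisson variable with mean
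$\lambda$. The threshold is sharp: for $2<p<3$ we construct matrices which
violate the exact classical bound.

The closest earlier result is due to Hein\"avaara [6, Theorem 1.3]. He
proved (1.2) for two {\it free} variables and $f^{(4)}\geq0$, and showed
that this condition on $f$ is necessary. The case of logarithmic potentials
had been obtained by Arizmendi and Johnston [1], and Soong [19] has since
shown that free convolution preserves the corresponding order on measures.
The proof in [6] uses free cumulants and hypergeometric identities. It
gives a stronger, two-dimensional positivity statement for free pairs,
which we do not extend. In another direction, Movassagh and Edelman [13]
studied spin chains with Haar-rotated nearest-neighbor interactions. They
showed that the density of states has the same first three moments as its
classical approximation, and no larger fourth moment.

We derive (1.2) from an inequality that involves no independence. If $a$
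and $b$ are Hermitian matrices with spectral projections $P_u$ and $Q_v$,
it reads
\begin{equation}
{\rm Tr}\,f(a+b)\leq\sum_{u,v}f(u+v)\,{\rm Tr}(P_uQ_v).
\end{equation}
For $f=\exp$ this is the inequality
${\rm Tr}\,e^{a+b}\leq{\rm Tr}(e^ae^b)$ of Golden [5] and Thompson [21],
extended to von Neumann algebras by Ruskai [18]. We show that (1.3) holds
for all $a,b$ exactly when $f''$ is convex. As in the classical theory of
extremal moment problems, it suffices to treat the functions $(x-s)_+^3$.
For these, we write the sum as a difference of two operators, truncate both
at a common level, and differentiate with respect to that level. This
expresses the defect in (1.3) as an integral of traces of products of
positive operators.

Section 2 fixes the terminology. The trace identity is proved in Section 3
and the extended Golden--Thompson inequality in Section 4. Section 5 treats
sums of independent variables and gives examples. The exact Rosenthal
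bounds for $p\geq 3$ are derived in Section 6, and Section 7 deals with
$2<p<3$.

\heading{Preliminaries}

A {\it tracial probability space} $(\M,\tau)$ is a von Neumann algebra with
a faithful normal tracial state. We write $L^p(\M)$ for the associated
$L^p$-space, with norm $\|x\|_p=\tau(|x|^p)^{1/p}$. The {\it distribution}
of a self-adjoint $x$ is the probability measure $\mu$ such that
$\tau(g(x))=\int g\,d\mu$ for all bounded Borel functions $g$. We put
$x_+=\max(x,0)$ and $x_-=\max(-x,0)$, and $x_\pm^k$ means $(x_\pm)^k$.
Matrix algebras carry the normalized trace, and
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

\stat{Definition 2.1}
Let $x_1,\ldots,x_n\in L^1(\M)$. Denote by $\N_j$ the unital von Neumann
subalgebra generated by $x_j$, and by $\M_j$ the one generated by
$\N_1,\ldots,\N_j$. The sequence $x_1,\ldots,x_n$ is {\it independent} if
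$$
\tau(yz)=\tau(y)\tau(z)\qquad
\mbox{for all }y\in\M_{j-1},\ z\in\N_j,\ 2\leq j\leq n .
$$

This is successive independence over the scalars in the sense of [10,11].
For commutative $\M$ it is ordinary independence.

\stat{Definition 2.2}
We denote by $\F$ the class of functions $f\in C^2(\R)$ such that $f''$ is
convex.
\medskip

A function $f\in C^4(\R)$ lies in $\F$ if and only if $f^{(4)}\geq0$. By
mollification, every $f\in\F$ is a locally uniform limit of smooth members
of $\F$. The class contains $e^{\lambda x}$ for $\lambda\in\R$, and it
contains $|x|^p$ and $(x-s)_+^p$ for $p\geq3$.

We shall use the joint distribution of two noncommuting operators, a device
that goes back to Connes [3].

\stat{Proposition 2.1}
{\it For self-adjoint $a,b\in\M$ there is a unique probability measure
$w_{a,b}$ on ${\rm sp}(a)\times{\rm sp}(b)$ such that
\begin{equation}
\int g(u)h(v)\,dw_{a,b}(u,v)=\tau\big(g(a)h(b)\big)
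\end{equation}
for all bounded Borel functions $g,h$.}

\pf
Left multiplication by $a$ and right multiplication by $b$ are commuting
self-adjoint operators on $L^2(\M)$. Their joint spectral measure at the
unit vector $1$ satisfies (2.1). It is unique because (2.1) determines it
on rectangles.
\done

For matrices, $w_{a,b}$ gives mass $\tau(P_uQ_v)$ to the point $(u,v)$. If
$a,b$ are independent, it is the product of their distributions.

\stat{Lemma 2.2}
{\it Let $x,y\in\M$ be self-adjoint with spectra in a compact interval $I$,
and let $g\in C^2(I)$. Then}
$$
\big|\tau(g(y))-\tau(g(x))-\tau\big(g'(x)(y-x)\big)\big|
\leq\frac12\,\|y-x\|_2^2\,\sup_I|g''| .
$$

\pf
By (2.1), the expression inside the absolute value is the integral of
$g(v)-g(u)-g'(u)(v-u)$ against $w_{x,y}$. Likewise, $\|y-x\|_2^2$ is the
integral of $(v-u)^2$. Now apply Taylor's formula.
\done

\heading{Simultaneous truncations}

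In this section $a,b\in\M$ are arbitrary self-adjoint operators and
$R=\max(\|a\|,\|b\|)$. We join $0$ to $a-b$ by a path along which the
trace of the cubed positive part is easy to estimate.

\stat{Definition 3.1}
For $t\in\R$ let $p_t={\bf 1}_{(t,\infty)}(a)$ and
$q_t={\bf 1}_{(t,\infty)}(b)$. The {\it truncated difference} at level $t$
is
\begin{equation}
h_t=\min(a,t)-\min(b,t)=(t-b)_+-(t-a)_+ .
\end{equation}

We have $h_t=0$ for $t\leq-R$, while $h_t=a-b$ and $p_t=q_t=0$ for
$t\geq R$. Moreover, $\|h_t\|\leq2R$ and $\|h_t-h_{t'}\|\leq2|t-t'|$. The
maps $t\mapsto p_t$ and $t\mapsto q_t$ are right-continuous in $L^2(\M)$.
Hence all functions of $t$ integrated below are bounded, right-continuous
and supported in $[-R,R]$.

\stat{Lemma 3.1}
{\it We have}
\begin{equation}
\tau\big((a-b)_+^3\big)=3\int_\R\tau\big((p_t-q_t)(h_t)_+^2\big)\,dt .
\end{equation}

\pf
Put $\Phi(t)=\tau((h_t)_+^3)$. Lemma 2.2, applied to the $C^2$ function
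$g(x)=x_+^3$ on $[-2R,2R]$, gives
$$
\Phi(t+\delta)-\Phi(t)
=3\tau\big((h_t)_+^2(h_{t+\delta}-h_t)\big)+O(\delta^2)
$$
uniformly in $t$. In particular, $\Phi$ is Lipschitz. As
$\delta\downarrow0$, the functions
$$
u\mapsto\delta^{-1}\big(\min(u,t+\delta)-\min(u,t)\big)
$$
stay between $0$ and $1$ and converge pointwise to
${\bf 1}_{(t,\infty)}$. Therefore
$\delta^{-1}(h_{t+\delta}-h_t)\to p_t-q_t$ in $L^2(\M)$, and the right
derivative of $\Phi$ at $t$ equals $3\tau((p_t-q_t)(h_t)_+^2)$. A Lipschitz
function is the integral of its derivative, so (3.2) follows from
$\Phi(-R)=0$ and $\Phi(R)=\tau((a-b)_+^3)$.
\done

\stat{Lemma 3.2}
{\it We have}
\begin{equation}
\int(u-v)_+^3\,dw_{a,b}(u,v)=3\int_\R\tau(p_th_t^2)\,dt .
\end{equation}

\pf
Since $(t-a)_+p_t=0$, formula (3.1) gives $h_tp_t=(t-b)_+p_t$. Thus
$$
\tau(p_th_t^2)=\|h_tp_t\|_2^2=\tau\big(p_t(t-b)_+^2\big)
=\int{\bf 1}_{\{t<u\}}(t-v)_+^2\,dw_{a,b}(u,v).
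$$
Integrate in $t$ and use $3\int_{-\infty}^u(t-v)_+^2\,dt=(u-v)_+^3$.
\done

\stat{Theorem 3.3}
{\it For all self-adjoint $a,b\in\M$,
\begin{equation}
\int(u-v)_+^3\,dw_{a,b}-\tau\big((a-b)_+^3\big)
=3\int_\R\Big(\tau\big(p_t(h_t)_-^2\big)+\tau\big(q_t(h_t)_+^2\big)\Big)dt .
\end{equation}
In particular, the left-hand side is nonnegative.}

\pf
Subtract (3.2) from (3.3) and use $h_t^2=(h_t)_+^2+(h_t)_-^2$. The two
terms under the integral are $\|(h_t)_-p_t\|_2^2$ and $\|(h_t)_+q_t\|_2^2$.
\done

\stat{Example 3.1}
Let $a=\sigma_3$ and $b=\sigma_1$. Then $w_{a,b}$ is uniform on
$\{-1,1\}^2$ and $a-b$ has eigenvalues $\pm\sqrt2$, so the left-hand side
of (3.4) is $2-\sqrt2$. For $-1<t<1$ we have $h_t=(t+1)(a-b)/2$, and each
of the two traces on the right equals $(t+1)^2(1-1/\sqrt2)/8$. Integration
again gives $2-\sqrt2$.

\heading{The Golden--Thompson inequality of order four}

We now pass from differences to sums and from cubes to general functions.
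For self-adjoint $a,b\in\M$, put
$$
I_{a,b}=[\min{\rm sp}(a)+\min{\rm sp}(b),\ \max{\rm sp}(a)+\max{\rm sp}(b)].
$$
This interval contains both ${\rm sp}(a+b)$ and ${\rm sp}(a)+{\rm sp}(b)$.

\stat{Definition 4.1}
The {\it defect function} of the pair $(a,b)$ is
$$
k_{a,b}(s)=\frac16\left(\int(u+v-s)_+^3\,dw_{a,b}(u,v)
-\tau\big((a+b-s)_+^3\big)\right),\qquad s\in\R .
$$

\stat{Theorem 4.1}
{\it The function $k_{a,b}$ is continuous, nonnegative and supported in
$I_{a,b}$. For every $f$ of class $C^4$ in a neighborhood of $I_{a,b}$,
\begin{equation}
\int f(u+v)\,dw_{a,b}(u,v)-\tau\big(f(a+b)\big)
=\int f^{(4)}(s)\,k_{a,b}(s)\,ds .
\end{equation}
Moreover,}
\begin{equation}
\int k_{a,b}(s)\,ds=\frac1{24}\,\|ab-ba\|_2^2 .
\end{equation}

\pf
Continuity is clear. The measure $w_{a,s-b}$ is the image of $w_{a,b}$
under $(u,v)\mapsto(u,s-v)$. Hence Theorem 3.3, applied to the pair
$(a,s-b)$, shows that $k_{a,b}(s)\geq0$.

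Every word of length at most three in $a$ and $b$ is a cyclic rotation of a
word $a^ib^j$. By (2.1) and traciality, the left-hand side of (4.1)
therefore vanishes for polynomials of degree at most three. It follows that
$k_{a,b}$ vanishes to the left of $I_{a,b}$, and it obviously vanishes to
the right. For $x\in I_{a,b}$, Taylor's formula at the left endpoint reads
$$
f(x)=T(x)+\frac16\int_{I_{a,b}}f^{(4)}(s)(x-s)_+^3\,ds ,
$$
where $T$ is a polynomial of degree at most three. Fubini's theorem now
gives (4.1).

Finally, for $f(x)=x^4$ the left-hand side of (4.1) equals
$$
6\tau(a^2b^2)-\big(4\tau(a^2b^2)+2\tau(abab)\big)=\|ab-ba\|_2^2 ,
$$
which proves (4.2).
\done

\stat{Theorem 4.2}
{\it For a continuous function $f:\R\to\R$ the following are equivalent:

(i) $f\in\F$;

(ii) for every tracial probability space and all self-adjoint $a,b\in\M$,
\begin{equation}
\tau\big(f(a+b)\big)\leq\int f(u+v)\,dw_{a,b}(u,v);
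\end{equation}

(iii) inequality (4.3) holds for the matrices $a=c+\delta\sigma_3$ and
$b=\delta\sigma_1$, for all $c\in\R$ and $\delta>0$.}

\pf
For smooth $f\in\F$, inequality (4.3) follows from Theorem 4.1. It passes
to locally uniform limits, so (i) implies (ii). Trivially, (ii) implies
(iii).

Assume (iii). This property is shared by all translates of $f$, and hence
by $g=f*\phi$ for every nonnegative $\phi\in C_c^\infty(\R)$. For the
matrices in (iii), the function $k_{a,b}$ is supported in
$[c-2\delta,c+2\delta]$, and its integral is positive by (4.2). If we had
$g^{(4)}(c)<0$, then (4.1) would contradict (4.3) for small $\delta$. Thus
$g^{(4)}\geq0$ for every such $\phi$, that is, $f^{(4)}\geq0$ as a
distribution. The distribution $f''$ is then a convex function on $\R$. In
particular it is continuous, and so $f\in\F$.
\done

\stat{Corollary 4.3}
{\it Let $a,b\in\M$ be self-adjoint and let $m$ be a positive integer. If
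$m$ is even, or if $a,b\geq0$, then}
$$
\tau\big((a+b)^m\big)\leq\sum_{j=0}^m\binom mj\tau(a^jb^{m-j}).
$$

\pf
For $m\leq3$ there is equality. Otherwise apply (4.3) to $x^m$ or to
$x_+^m$, respectively.
\done

\stat{Remark 4.1}
Corollary 4.3 cannot be proved by comparing words one at a time. Plevnik
[15] showed that the trace of a product of powers of two positive matrices
can exceed the trace of the same product with all powers of $a$ moved to
the left.

\heading{Sums of independent variables}

Let $x_1,\ldots,x_n$ be independent self-adjoint variables with
distributions $\mu_1,\ldots,\mu_n$, and put $S_j=x_1+\ldots+x_j$. By
$\xi_1,\ldots,\xi_n$ we denote classically independent random variables
with the same distributions.

\stat{Theorem 5.1}
{\it Suppose that $x_1,\ldots,x_n$ are bounded. There is a nonnegative,
continuous, compactly supported function $K$ such that
\begin{equation}
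\E f(\xi_1+\ldots+\xi_n)-\tau\big(f(S_n)\big)=\int f^{(4)}(s)K(s)\,ds
\end{equation}
for all $f\in C^4(\R)$, and
\begin{equation}
\int K(s)\,ds=\frac1{24}\sum_{j=2}^n\|S_{j-1}x_j-x_jS_{j-1}\|_2^2 .
\end{equation}
In particular, $\tau(f(S_n))\leq\E f(\xi_1+\ldots+\xi_n)$ for every
$f\in\F$.}

\pf
Put $\rho_j=\mu_{j+1}*\ldots*\mu_n$, with $\rho_n=\delta_0$, and
$f_j(u)=\int f(u+v)\,d\rho_j(v)$. Then
$$
\tau(f_1(S_1))=\E f(\xi_1+\ldots+\xi_n),\qquad
\tau(f_n(S_n))=\tau(f(S_n)).
$$
Let $2\leq j\leq n$. Since $S_{j-1}\in\M_{j-1}$, the measure
$w_{S_{j-1},x_j}$ is the product of the distribution of $S_{j-1}$ and
$\mu_j$. The integral of $f_j(u+v)$ against it is therefore
$\tau(f_{j-1}(S_{j-1}))$. Writing $k_j=k_{S_{j-1},x_j}$, we obtain from
Theorem 4.1
$$
\tau(f_{j-1}(S_{j-1}))-\tau(f_j(S_j))
=\int f_j^{(4)}k_j\,ds=\int f^{(4)}\,(k_j*\rho_j)\,ds .
$$
Summation gives (5.1) with $K=\sum_{j=2}^nk_j*\rho_j\geq0$, and (5.2)
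follows from (4.2). The last assertion follows by mollification.
\done

\stat{Corollary 5.2}
{\it If $p\geq3$ and $x_1,\ldots,x_n\in L^p(\M)$ are independent and
self-adjoint, then}
\begin{equation}
\|x_1+\ldots+x_n\|_p^p\leq\E|\xi_1+\ldots+\xi_n|^p .
\end{equation}

\pf
The operators $x_j{\bf 1}_{[-r,r]}(x_j)$ belong to $\N_j$, so they are
bounded and independent. Apply Theorem 5.1 to them with $f(x)=|x|^p$. As
$r\to\infty$, they converge to $x_j$ in $L^p(\M)$, and the corresponding
truncations of $\xi_j$ converge to $\xi_j$ in $L^p$.
\done

\stat{Remark 5.1}
The two matrices in Theorem 4.2(iii) are independent. Hence the inequality
of Theorem 5.1 holds for no continuous function outside $\F$. Note also
that the right-hand side of (5.2) is exactly the supremum of the
difference (5.1) over all $f$ with $|f^{(4)}|\leq1$.

\stat{Example 5.1}
Let $\Gamma$ be a simple graph on $\{1,\ldots,n\}$. The algebras $\N_j$ are
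{\it graph independent}, or $\varepsilon$-{\it free} [12,20], if two
conditions hold; see also [2]. First, algebras at adjacent vertices
commute. Second, $\tau(y_1\cdots y_m)=0$ whenever the $y_l\in\N_{i_l}$ have
trace zero and any two equal indices are separated by a different index not
adjacent to them. Such words in $\N_1,\ldots,\N_{j-1}$, together with $1$,
span a $\sigma$-weakly dense subspace of $\M_{j-1}$. Appending an element
of $\N_j$ with trace zero gives another word of this kind. Thus the
condition of Definition 2.1 is satisfied.

By Theorem 5.1, the complete graph maximizes $\tau(f(S_n))$ among all
graphs, for every $f\in\F$ and all compactly supported
$\mu_1,\ldots,\mu_n$. For two nonadjacent vertices this is the inequality
of Hein\"avaara [6]. Iterating his theorem covers the graphs built from
single vertices by joins and disjoint unions. The path on four vertices is
the first graph outside that class.

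\stat{Example 5.2}
Consider finitely many quantum spins and arbitrary subsets
$V_1,\ldots,V_n$ of them. Let $x_j$ act as $U_j\Lambda_jU_j^*$ on the spins
in $V_j$ and as the identity on the others. Here the $\Lambda_j$ are fixed
real diagonal matrices, and the $U_j$ are independent Haar unitary or Haar
orthogonal matrices. Let $\tau$ be the expected normalized trace. For each
$g$, the expectation of $g(x_j)$ is a scalar matrix, while elements of
$\M_{j-1}$ depend only on $U_1,\ldots,U_{j-1}$. So the $x_j$ are
independent.

The mean density of states of $\sum_jx_j$ is therefore dominated on $\F$ by
the classical convolution of the local spectral distributions. This extends
the upper bound of Movassagh and Edelman [13] from the fourth moment to all
of $\F$, and from chains to arbitrary interaction patterns.

\heading{Exact Rosenthal bounds}

\stat{Definition 6.1}
For $p>2$ and $A,B>0$, let ${\cal E}^{\rm nc}_p(A,B)$ be the supremum of
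$\|x_1+\ldots+x_n\|_p^p$ over all $n$, all tracial probability spaces and
all independent self-adjoint $x_j\in L^p(\M)$ such that
$$
\tau(x_j)=0,\qquad\sum_j\|x_j\|_p^p=A,\qquad\sum_j\|x_j\|_2^2=B .
$$
Let ${\cal E}_p(A,B)$ be the same supremum restricted to commutative $\M$.
\medskip

Write $m_p=\E|Z|^p$, where $Z$ is a standard normal variable. We quote the
following results of Pinelis [14]:
\begin{eqnarray}
{\cal E}_p(A,B)&=&A+m_pB^{p/2}\qquad\ \ \mbox{for }2<p\leq3,\\
{\cal E}_p(A,B)&=&c^p\,\E|\Pi_\lambda-\lambda|^p\qquad\mbox{for }p\geq5,
\end{eqnarray}
where $c,\lambda>0$ are determined by $c^p\lambda=A$ and $c^2\lambda=B$.
For even $p$, formula (6.2) goes back to Pinelis and Utev [16].

\stat{Theorem 6.1}
{\it For every $p\geq3$ and all $A,B>0$,}
$$
{\cal E}^{\rm nc}_p(A,B)={\cal E}_p(A,B).
$$

\pf
The constraints in Definition 6.1 depend only on the distributions of the
$x_j$. Hence Corollary 5.2 gives ${\cal E}^{\rm nc}_p\leq{\cal E}_p$. The
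reverse inequality holds by definition.
\done

\stat{Corollary 6.2}
{\it Let $p\geq3$. The least constant $C_p$ such that
\begin{equation}
\Big\|\sum_jx_j\Big\|_p^p\leq
C_p\max\Big\{\sum_j\|x_j\|_p^p,\ \Big(\sum_j\|x_j\|_2^2\Big)^{p/2}\Big\}
\end{equation}
for all independent centered self-adjoint $x_j\in L^p(\M)$ and all
$(\M,\tau)$ equals the least constant in (1.1). In particular,
$C_3=1+2\sqrt{2/\pi}$, and $C_p=\E|\Pi_1-1|^p$ for $p\geq5$.}

\pf
The first assertion follows from Theorem 6.1. In view of (6.1) and (6.2),
it remains to check that the least classical constant is
${\cal E}_p(1,1)$. It is clearly at least this number.

Conversely, take a classical sequence with $A,B<1$. Append $m$ independent
symmetric variables with values in $\{-L,0,L\}$, each nonzero with
probability $\theta$, where
$$
L^{p-2}=\frac{1-A}{1-B},\qquad m\theta L^2=1-B,
$$
and $m$ is so large that $\theta\leq1$. The new sequence has $A=B=1$, and
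by Jensen's inequality the $p$-th absolute moment of the sum has not
decreased. So the original moment is at most ${\cal E}_p(1,1)$. Homogeneity
completes the proof.
\done

Two other forms of Rosenthal's inequality have explicit best constants in
the whole range $p\geq3$. We use the following classical facts. For
independent nonnegative $\xi_j$ and $p\geq2$, the least $C$ such that
$$
\E\Big(\sum_j\xi_j\Big)^p\leq
C\max\Big\{\sum_j\E\xi_j^p,\ \Big(\sum_j\E\xi_j\Big)^p\Big\}
$$
is $\E\,\Pi_1^p$, by [8]. For independent symmetric $\xi_j$, the least
constant in (1.1) is, by [4,7],
\begin{equation}
D_p=\left\{\begin{array}{ll}
1+m_p&\mbox{for }2<p\leq4,\\[2pt]
\E|\Pi_{1/2}-\Pi'_{1/2}|^p&\mbox{for }p\geq4,
\end{array}\right.
\end{equation}
where $\Pi'_{1/2}$ is an independent copy of $\Pi_{1/2}$.

\stat{Corollary 6.3}
{\it If $p\geq3$ and $x_1,\ldots,x_n\in L^p(\M)$ are independent and
positive, then
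$$
\Big\|\sum_jx_j\Big\|_p^p\leq
\E(\Pi_1^p)\,\max\Big\{\sum_j\|x_j\|_p^p,\ \Big(\sum_j\tau(x_j)\Big)^p\Big\},
$$
and the constant is best possible.}

\pf
Combine Corollary 5.2 with the result of [8]. Commuting variables already
show that the constant is optimal.
\done

When random signs are inserted, self-adjointness is not needed.

\stat{Theorem 6.4}
{\it Let $p\geq3$, let $x_1,\ldots,x_n\in L^p(\M)$ be independent, and let
$\epsilon_1,\ldots,\epsilon_n$ be independent uniform random signs. Then
$$
\E\Big\|\sum_j\epsilon_jx_j\Big\|_p^p\leq
D_p\max\Big\{\sum_j\|x_j\|_p^p,\ \Big(\sum_j\|x_j\|_2^2\Big)^{p/2}\Big\},
$$
and the constant $D_p$ of (6.4) is best possible.}

\pf
Equip $M_2({\mathbb C})\otimes L^\infty(\{-1,1\}^n)\otimes\M$ with the
product trace $\widehat\tau$, and consider the self-adjoint variables
$$
\widehat x_j=\epsilon_j\begin{pmatrix}0&x_j\\x_j^*&0\end{pmatrix}.
$$
Let $g$ be a bounded Borel function with even part $g_0$. The average of
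$g(\widehat x_j)$ over $\epsilon_j$ is the diagonal matrix with entries
$g_0(|x_j^*|)$ and $g_0(|x_j|)$. Both entries lie in $\N_j$. They have the
same trace, because $|x_j|$ and $|x_j^*|$ have the same distribution.

An element $y$ of the algebra generated by
$\widehat x_1,\ldots,\widehat x_{j-1}$ does not depend on $\epsilon_j$, and
its entries take values in $\M_{j-1}$. Independence of the $x_j$ therefore
gives
$$
\widehat\tau\big(y\,g(\widehat x_j)\big)
=\widehat\tau(y)\,\tau\big(g_0(|x_j|)\big).
$$
Thus the $\widehat x_j$ are independent, their distributions are symmetric,
and they have the same $L^2$- and $L^p$-norms as the $x_j$. Moreover,
$\|\sum_j\widehat x_j\|_p^p=\E\|\sum_j\epsilon_jx_j\|_p^p$. The inequality
now follows from Corollary 5.2 and (6.4). Commuting symmetric variables
show that $D_p$ is optimal.
\done

\heading{Exponents below three}

For $2<p<3$, the function $|x|^p$ has a negative fourth derivative away
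from the origin. By Theorem 4.1, noncommutativity confined to that region
increases the $p$-th moment. We use this to exceed the classical bound
(6.1).

\stat{Lemma 7.1}
{\it Let $2<p<3$ and $\gamma>0$. There are independent self-adjoint
matrices with symmetric distributions whose sum $S$ satisfies
$$
\|S\|_p^p>A_0+m_pB_0^{p/2}\qquad\mbox{and}\qquad A_0<\gamma B_0^{p/2},
$$
where $A_0$ and $B_0$ are the sums of their $p$-th absolute moments and of
their variances.}

\pf
Let $\Omega=\{-1,1\}^N$ and $Y(\omega)=N^{-1/2}\sum_j\omega_j$. Form as
many disjoint pairs $\{\omega,\omega'\}$ as possible with
$Y(\omega)\in[1,2]$ and $Y(\omega')\in[3,4]$. By the central limit theorem,
the proportion $c_N$ of paired points tends to
$c=2\,{\mathbb P}(3\leq Z\leq4)>0$. Let $T$ be the permutation matrix on
$\ell^2(\Omega)$ which exchanges the two points of each pair and fixes all
other points. Then $T=T^*$ and $T^2=1$.

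Let $e_j$ denote multiplication by $\omega_j$ and let $0<\delta\leq1/2$. On
$\ell^2(\Omega)\oplus\ell^2(\Omega)$ define
$$
x_j=N^{-1/2}(e_j\oplus e_j)\quad(1\leq j\leq N),\qquad
x_{N+1}=\delta\,\big(T\oplus(-T)\big).
$$
The first $N$ variables are classically independent. The algebra
$\N_{N+1}$ is spanned by $1$ and $x_{N+1}$, and
$\tau((y\oplus y)x_{N+1})=0$ for every $y$. Hence the whole sequence is
independent. All distributions are symmetric, and
$$
A_0=N^{1-p/2}+\delta^p,\qquad B_0=1+\delta^2 .
$$

We compare $\|S\|_p^p$ with $\E|Y+\delta\eta|^p$, where $\omega$ is uniform
on $\Omega$ and $\eta$ is an independent random sign. A fixed point
$\omega$ of $T$ contributes the eigenvalues $Y(\omega)\pm\delta$ to $S$, so
it contributes equally to both quantities. A pair $\{\omega,\omega'\}$
contributes two blocks $a+b$ of size two, with
$a={\rm diag}(Y(\omega),Y(\omega'))$ and $b=\pm\delta\sigma_1$. For each
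block, $w_{a,b}$ is uniform on
$\{Y(\omega),Y(\omega')\}\times\{-\delta,\delta\}$, and
$$
I_{a,b}\subset[1/2,\,9/2],\qquad
\|ab-ba\|_2^2=\delta^2\big(Y(\omega)-Y(\omega')\big)^2\geq\delta^2 .
$$
On $[1/2,9/2]$ the fourth derivative of $|x|^p$ is at most $-\kappa$, where
$$
\kappa=p(p-1)(p-2)(3-p)(9/2)^{p-4}>0 .
$$
Applying Theorem 4.1 to each block, we get
\begin{equation}
\|S\|_p^p\geq\E|Y+\delta\eta|^p+\frac{c_N\kappa}{24}\,\delta^2 .
\end{equation}

Since $\E Y^4\leq3$, the first term on the right tends to
$\E|Z+\delta\eta|^p$ as $N\to\infty$. The function $\psi(x)=\E|Z+x|^p$ is
smooth, with derivatives of polynomial growth. Let $Z'$ be an independent
copy of $Z$. As $\eta$ and $Z'$ have the same first three moments, Taylor's
formula gives
$$
\E|Z+\delta\eta|^p=\E\psi(\delta\eta)=\E\psi(\delta Z')+O(\delta^4)
=m_p(1+\delta^2)^{p/2}+O(\delta^4).
$$
Together with (7.1), this yields
$$
\liminf_{N\to\infty}\Big(\|S\|_p^p-A_0-m_pB_0^{p/2}\Big)
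\geq\frac{c\kappa}{24}\,\delta^2-\delta^p-O(\delta^4).
$$
Because $p>2$, we can choose $\delta$ so small that the right-hand side is
positive and $\delta^p<\gamma$. Any sufficiently large $N$ then gives both
assertions.
\done

\stat{Theorem 7.2}
{\it Let $p>2$ and $A,B>0$. Then
${\cal E}^{\rm nc}_p(A,B)={\cal E}_p(A,B)$ if and only if $p\geq3$.}

\pf
In view of Theorem 6.1 and (6.1), we must show that
${\cal E}^{\rm nc}_p(A,B)>A+m_pB^{p/2}$ for $2<p<3$. Take the matrices of
Lemma 7.1 with $\gamma=A/B^{p/2}$, and put $r_0=(B/B_0)^{1/2}$. Then
$r_0^pA_0<A$. For $0<r<r_0$ define $L,\theta>0$ by
$$
\theta L^p=A-r^pA_0,\qquad\theta L^2=B-r^2B_0 .
$$
As $r\uparrow r_0$, we have $L\to\infty$ and $\theta\to0$. For $r$ close to
$r_0$, multiply the matrices by $r$. Then append, in a new commutative
tensor factor, a symmetric variable $\zeta$ with values in $\{-L,0,L\}$
which is nonzero with probability $\theta$. The resulting sequence
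satisfies the constraints of Definition 6.1. Since $\tau(S)=0$, Jensen's
inequality gives $\|rS\pm L\|_p^p\geq L^p$. Therefore
$$
{\cal E}^{\rm nc}_p(A,B)\geq\|rS+\zeta\|_p^p
\geq(1-\theta)\,r^p\|S\|_p^p+A-r^pA_0 .
$$
Letting $r\uparrow r_0$ and using Lemma 7.1, we conclude that
$$
{\cal E}^{\rm nc}_p(A,B)\geq A+r_0^p\big(\|S\|_p^p-A_0\big)>A+m_pB^{p/2}.
$$
\done

\stat{Remark 7.1}
We have not determined the value of ${\cal E}^{\rm nc}_p(A,B)$ for
$2<p<3$. Nor do we obtain the exact constants for independence over a
nontrivial subalgebra, as considered in [10,11]. Theorem 4.2 still applies
there, but $w_{S_{j-1},x_j}$ need not be a product measure.

\bigskip
\begin{center}{\sc Bibliography}\end{center}
\noindent
[1] O. Arizmendi, S.G.G. Johnston, Free probability via entropic optimal
transport, arXiv:2309.12196.\\[3pt]
[2] M. Caspers, P. Fima, Graph products of operator algebras,
{\it J. Noncommut. Geom.} {\bf 11} (2017), 367--411.\\[3pt]
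[3] A. Connes, Classification of injective factors,
{\it Ann. of Math.} {\bf 104} (1976), 73--115.\\[3pt]
[4] T. Figiel, P. Hitczenko, W.B. Johnson, G. Schechtman, J. Zinn, Extremal
properties of Rademacher functions with applications to the Khintchine and
Rosenthal inequalities, {\it Trans. Amer. Math. Soc.} {\bf 349} (1997),
997--1027.\\[3pt]
[5] S. Golden, Lower bounds for the Helmholtz function,
{\it Phys. Rev.} {\bf 137} (1965), B1127--B1128.\\[3pt]
[6] O. Hein\"avaara, Convolution comparison measures,
arXiv:2602.10373.\\[3pt]
[7] R. Ibragimov, Sh. Sharakhmetov, On an exact constant for the Rosenthal
inequality, {\it Theory Probab. Appl.} {\bf 42} (1998), 294--302.\\[3pt]
[8] R. Ibragimov, Sh. Sharakhmetov, The best constant in the Rosenthal
inequality for nonnegative random variables,
{\it Statist. Probab. Lett.} {\bf 55} (2001), 367--376.\\[3pt]
[9] W.B. Johnson, G. Schechtman, J. Zinn, Best constants in moment
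inequalities for linear combinations of independent and exchangeable random
variables, {\it Ann. Probab.} {\bf 13} (1985), 234--253.\\[3pt]
[10] M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities II:
applications, {\it Israel J. Math.} {\bf 167} (2008), 227--282.\\[3pt]
[11] M. Junge, Q. Zeng, Noncommutative Bennett and Rosenthal inequalities,
{\it Ann. Probab.} {\bf 41} (2013), 4287--4316.\\[3pt]
[12] W. M{\l}otkowski, $\Lambda$-free probability,
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 7} (2004),
27--41.\\[3pt]
[13] R. Movassagh, A. Edelman, Density of states of quantum spin systems
from isotropic entanglement, {\it Phys. Rev. Lett.} {\bf 107} (2011),
097205.\\[3pt]
[14] I. Pinelis, Exact Rosenthal-type bounds,
{\it Ann. Probab.} {\bf 43} (2015), 2511--2544.\\[3pt]
[15] L. Plevnik, On a matrix trace inequality due to Ando, Hiai and Okubo,
{\it Indian J. Pure Appl. Math.} {\bf 47} (2016), 491--500.\\[3pt]
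[16] I.F. Pinelis, S.A. Utev, Estimates of the moments of sums of
independent random variables, {\it Theory Probab. Appl.} {\bf 29} (1985),
574--577.\\[3pt]
[17] H.P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences
of independent random variables, {\it Israel J. Math.} {\bf 8} (1970),
273--303.\\[3pt]
[18] M.B. Ruskai, Inequalities for traces on von Neumann algebras,
{\it Commun. Math. Phys.} {\bf 26} (1972), 280--289.\\[3pt]
[19] C.-X. Soong, Higher-order convex orders under free additive
convolution, arXiv:2609.35901.\\[3pt]
[20] R. Speicher, J. Wysocza\'nski, Mixtures of classical and free
independence, {\it Arch. Math.} {\bf 107} (2016), 445--453.\\[3pt]
[21] C.J. Thompson, Inequality with applications in statistical mechanics,
{\it J. Math. Phys.} {\bf 6} (1965), 1812--1813.
\end{document}
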